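\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newcommand{\cC}{\mathtt{C}}
\newcommand{\cD}{\mathtt{D}}
\newcommand{\cG}{\mathtt{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rH}{\widetilde H}
\newcommand{\hdim}{\dim_{\mathrm h}}
\newcommand{\vcdim}{\dim_{\mathrm{VC}}}
\newcommand{\ldim}{\dim_{\mathrm L}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\thr}{\operatorname{thr}}
\newcommand{\aside}[1]{\begin{center}\itshape #1\end{center}}

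\title{Filling the Holes of a Function Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang attached a simplicial complex to every class of Boolean functions on $n$ inputs. He showed that its holes define a homological dimension which is at least the VC dimension $d$. He asked when the two dimensions are comparable, and whether excess holes can be removed by adding functions to the class.

Our main theorem is that every class lies in a Cohen--Macaulay (ample) class whose homological and VC dimensions are equal and are $O(d^{1/3}n^{2/3})$. Thus a completion of dimension $o(n)$ exists exactly when $d=o(n)$. The known route to such completions goes through sign rank, and it can fail already when $d\le\log_2 n$.

We also answer the first question up to logarithms. Homological dimension is at most the number of equivalence queries needed to learn the class properly, and it is polynomially related to $d$ and the size of the largest minimal unrealizable sample, up to a factor $\log n$. Some dependence on $n$ is unavoidable. For classes of Littlestone dimension $\ell$, a canonical completion keeps the VC dimension and has homological dimension less than $(\ell+1)^\ell$. We do not determine the optimal order in the main theorem.
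\end{abstract}

\section{Introduction}

\subsection{Intuition}

Let $\cC$ be a class of Boolean functions on $n$ inputs. The partial functions that extend to members of $\cC$ form a simplicial complex $\Ss_\cC$, the \emph{canonical suboplex} of \cite{yang}. The \emph{homological dimension} $\hdim\cC$ is one more than the top dimension of a hole in $\Ss_\cC$ or in one of its links. Yang proved that $\vcdim\cC\le\hdim\cC$, with equality for polynomial threshold functions, linear functionals and all Cohen--Macaulay classes.

Equality can fail badly. Take the $n$ delta functions, each of which is positive at exactly one input. Their VC dimension is $1$. The all-negative function is missing from the class, although each of its proper restrictions is realizable. This leaves a hollow simplex, and the homological dimension is $n-1$. Once the missing function is added, the dimension falls to $1$.

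\aside{Was that a lucky accident?}

This is the first open problem of \cite[\S5]{yang}, and it has two parts. Which classes have $\hdim$ close to $\vcdim$? And is there a general \emph{completion} that repairs the others? The second part is a homological version of the embedding problem of Floyd and Warmuth \cite{fw}, which asks for a well-structured superclass whose dimension is not much larger.

\subsection{Completions}

A \textbf{completion} of $\cC$ is a class $\cD\supseteq\cC$ on the same inputs. The class of all functions is always one, and its dimension is $n$. Our main result improves on this whenever the VC dimension leaves room to do so.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that every class $\cC$ on $n$ inputs with $\vcdim\cC=d\ge1$ has a completion $\cD$ that is Cohen--Macaulay over every field and satisfies
$$\hdim\cD=\vcdim\cD\le c\,d^{1/3}n^{2/3}.$$
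The class $\cD$ consists of the sign patterns of an open convex set. In particular it is ample.
\end{thm}

Every completion has $\hdim\ge d$. So a sequence of classes has completions of dimension $o(n)$ if and only if its VC dimension is $o(n)$. Every class of polynomial size has one of dimension $O(n^{2/3}\log^{1/3}n)$.

The idea is to fill the holes by taking the convex hull of $\cC\subseteq\{-1,1\}^n$ and rounding its points back to functions. Rounding at the origin may shatter every input. We round at a \emph{random} point instead. A set of $k$ inputs is then shattered only if the random point falls into a $k$-dimensional shadow of the hull. Small VC dimension makes all these shadows small in volume.

For classes that can be learned online, the dependence on $n$ disappears. Here the completion is the one that the delta functions suggest. Write $\ldim$ for Littlestone dimension.

\begin{thm}\label{thm:local}
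Let $\ldim\cC=\ell\ge1$. Let $\widehat\cC$ be the class of functions that agree with some member of $\cC$ on each set of at most $\ell+1$ inputs. Then $\widehat\cC$ has the same VC and Littlestone dimensions as $\cC$, and
$$\hdim\widehat\cC<(\ell+1)^\ell .$$
In characteristic $2$, for every $\ell\geq 2$ some class of Littlestone dimension at most $\ell$ has no completion of homological dimension below $2^{\ell-1}$.
\end{thm}

\subsection{Dimension Theory}

An \textbf{extenture} of $\cC$ is a minimal partial function with no extension in $\cC$. Let $\eta(\cC)$ be the largest size of an extenture, or $2$ if that is larger. The delta functions have large $\hdim$ because they have a large extenture. Up to logarithms, large extentures are the only source of a superpolynomial gap.

Let $q(\cC)$ be the worst-case number of counterexamples received by the best learner that makes equivalence queries from $\cC$.

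\begin{thm}\label{thm:dim}
Let $|\cC|\ge2$, $d=\vcdim\cC$, $\eta=\eta(\cC)$ and $\ell=\ldim\cC$. Then
$$\max(d,\eta-1)\le\hdim\cC\le q(\cC)\le\eta\ln|\cC|\le\eta\,d\ln(en/d).$$
In particular $\hdim\cC\le q(\cC)\le(\hdim\cC+1)\ln|\cC|$. Also $\hdim\cC<\eta^{\ell}$.
\end{thm}

So a family of classes with $\log|\cC|$ polynomially bounded has polynomial homological dimension exactly when it is properly learnable with polynomially many equivalence queries.

\aside{Can the logarithm be dropped?}

Not entirely.

\begin{thm}\label{thm:box}
There are intersection-closed classes with $\vcdim\le2$, $\eta\le3$ and arbitrarily large homological dimension over every field.
\end{thm}

Section~\ref{sec:theory} develops the tools, and Section~\ref{sec:app} proves the four theorems. Section~\ref{sec:disc} compares them with earlier work and identifies the borrowed ingredients. Section~\ref{sec:future} states what remains open.

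\section{Theory}\label{sec:theory}

\subsection{Background and Notation}

Homology is taken over a fixed field. Functions take values in $\{-1,1\}$, and a class $\cC$ is a nonempty set of functions on $[n]$. We identify a partial function with its graph. It is \textbf{realizable} if it has an extension in $\cC$. We write $\cC_\tau$ for the set of members of $\cC$ that extend $\tau$. The faces of $\Ss_\cC$ are the realizable partial functions.

For a complex $K$, let $\lambda(K)$ be the least $i\ge0$ such that $\rH_j(K[W])=0$ for all $j\ge i$ and all induced subcomplexes $K[W]$. This is the Leray number of $K$. It is unchanged if we use links of faces instead of induced subcomplexes \cite{km}. By Hochster's formulas \cite[\S\S2.1, 3.1]{yang},
$$\hdim\cC=\lambda(\Ss_\cC).$$
We use two further facts from \cite[\S\S3.1--3.2]{yang}.
\begin{itemize}
\item $\vcdim\cC\le\hdim\cC$, and every extenture has size at most $\hdim\cC+1$.
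\item (Reisner's criterion) $\cC$ is Cohen--Macaulay iff, for every realizable $\tau$, the link of $\tau$ has reduced homology only in degree $n-|\tau|-1$.
\end{itemize}

The \textbf{Littlestone dimension} $\ldim\cC$ is the largest depth of a complete binary decision tree, with inputs at its nodes, all of whose branches are realizable \cite{lit}. We put $\ldim\emptyset=-1$. One has $\vcdim\cC\le\ldim\cC\le\log_2|\cC|$.

At any input, the two labels cannot both preserve the Littlestone dimension. So each class $\cG$ has a function $s_\cG$ such that
\begin{equation}\label{eq:soa}
\ldim \cG_{x\mapsto -s_\cG(x)}<\ldim\cG\qquad\text{for all }x.
\end{equation}

\subsection{Holes and Counterexamples}

\begin{defn}
A \textbf{proper learner} for $\cC$ tries to find a hidden $f\in\cC$. It repeatedly proposes some $h\in\cC$. Unless $h=f$, it receives a counterexample $(x,f(x))$ with $f(x)\ne h(x)$, chosen adversarially. The number $q(\cC)$ is the least worst-case number of counterexamples.
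\end{defn}

We may assume that every proposal agrees with all earlier counterexamples. Indeed, a proposal that does not can be answered by reusing one of them.

\begin{lemma}\label{lem:vertex}
If $v$ is a vertex of $K$, then $\lambda(K)\le\max\{\lambda(K-v),\ \lambda(\link_vK)+1\}$.
\end{lemma}
\begin{proof}
Let $W$ be a vertex set not containing $v$. The complex $K[W\cup v]$ is the union of $K[W]$ and a cone, glued along $(\link_vK)[W]$. By Mayer--Vietoris the sequence
$$\rH_j(K[W])\to\rH_j(K[W\cup v])\to\rH_{j-1}((\link_vK)[W])$$
is exact. The outer terms vanish when $j$ is at least the stated maximum.
\end{proof}

\begin{prop}\label{prop:query}
$\hdim\cC\le q(\cC)$.
\end{prop}
\begin{proof}
We induct on $q=q(\cC)$. If $q=0$, then $\cC$ is a singleton and $\Ss_\cC$ is a simplex.

Otherwise, let $h$ be the first proposal of an optimal learner. Consider a vertex of $\Ss_\cC$ of the form $v=(x,-h(x))$. After the counterexample $v$, the learner is a proper learner for $\cC_v$, so $q(\cC_v)\le q-1$. The link of $v$ is an induced subcomplex of $\Ss_{\cC_v}$. By induction its Leray number is at most $q-1$.

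Delete these vertices one at a time. At each stage, the link of the deleted vertex is an induced subcomplex of its original link. What remains at the end is the simplex of $h$. Lemma~\ref{lem:vertex} now gives $\lambda(\Ss_\cC)\le q$.
\end{proof}

The next lemma collects two known learners. The first is halving with short certificates, as in \cite{hprw,bcgs}. The second is due to Chase and Freitag \cite{cf}.

\begin{lemma}\label{lem:learn}
\begin{enumerate}
\item $q(\cC)\le\eta(\cC)\ln|\cC|$.
\item Let $k\ge2$. Suppose that every total function outside $\cC$ has an unrealizable restriction of size at most $k$. Then $q(\cC)<k^{\ldim\cC}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\eta=\eta(\cC)$. Let $\cG$ be the set of members of $\cC$ that agree with the counterexamples so far. Let $p$ consist of the pairs $(x,b)$ satisfied by more than a $1-1/\eta$ fraction of $\cG$. Since $\eta\ge2$, this is a partial function.

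Any $\eta$ pairs of $p$ are satisfied by a common member of $\cG$. So $p$ contains no extenture, and it extends to some $h\in\cC$. Propose $h$. A counterexample cannot lie in $p$, so it shrinks $\cG$ by a factor of at least $1-1/\eta$. After $t$ counterexamples we have $1\le(1-1/\eta)^t|\cC|$, which gives the bound.

(2) We show that for every $\cG\subseteq\cC$ with $\ldim\cG\le j$ there is a procedure that makes at most $k^j$ proposals from $\cC$ and finds the target whenever the target lies in $\cG$. For $j=0$, the class $\cG$ has at most one member, and we propose it.

Let $j\ge1$ and $s=s_\cG$. If $s\in\cC$, propose it. On a counterexample at $x$, continue with $\cG_{x\mapsto-s(x)}$. By \eqref{eq:soa}, this takes at most $1+k^{j-1}\le k^j$ proposals.

If $s\notin\cC$, take an unrealizable $\tau\subseteq s$ with $|\tau|\le k$. The classes $\cG_{x\mapsto-s(x)}$ with $x\in\dom\tau$ cover $\cG$. Run their procedures in turn, using at most $k\cdot k^{j-1}$ proposals.

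Finally take $\cG=\cC$. The successful proposal receives no counterexample, so the inequality is strict.
\end{proof}

\subsection{Convex Classes}

For a nonempty open convex set $U\subseteq\R^n$, put
$$\thr U=\{\sgn y:\ y\in U,\ y_x\ne0\text{ for all }x\}.$$
Lawrence \cite{law} showed that such classes are lopsided, or in current terminology ample. We compute their homology. Let $\pi_Y$ denote projection onto the coordinates in $Y$.

\begin{lemma}\label{lem:convex}
The class $\cD=\thr U$ is Cohen--Macaulay, and
$$\hdim\cD=\vcdim\cD=\max\{|Y|:\ 0\in\pi_Y(U)\}.$$
\end{lemma}
\begin{proof}
For a partial function $\tau$, let $U_\tau$ be the set of $y\in U$ with $\tau(x)y_x>0$ for all $x\in\dom\tau$. This set is open and convex. It is nonempty exactly when $\tau$ is realizable in $\cD$.

If $0\in\pi_Y(U)$, then the open set $\pi_Y(U)$ meets every open orthant, so $Y$ is shattered. If $0\notin\pi_Y(U)$, some nonzero linear functional is nonnegative on $\pi_Y(U)$. That functional is negative on a whole open orthant, so $Y$ is not shattered. This proves the formula for $\vcdim\cD$.

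Now let $\tau$ be realizable. Put $Y=[n]\setminus\dom\tau$ and $P=\pi_Y(U_\tau)$. If $Y$ is empty, the link of $\tau$ is $\{\emptyset\}$, whose reduced homology lies in degree $-1$. Otherwise the link is the nerve of the open convex sets
$$P\cap\{y: b\,y_x>0\},\qquad x\in Y,\quad b=\pm1.$$
Their union is $P\setminus\{0\}$, so the link is homotopy equivalent to $P\setminus\{0\}$.

If $0\notin P$, this set is contractible. If $0\in P$, it is homotopy equivalent to a sphere of dimension $|Y|-1$, and $Y$ is shattered. So Reisner's criterion holds, and $\hdim\cD\le\vcdim\cD$. The opposite inequality holds for every class.
\end{proof}

We next bound the shadows of a convex hull. Let $\gamma$ be a standard Gaussian vector in $\R^k$, and let $B^k$ be the Euclidean unit ball. We use two classical inequalities.
\begin{itemize}
\item (Dudley \cite{dud}; see \cite[Ch.~8]{ver}) If $T\subseteq\{-1,1\}^k$ has VC dimension at most $d$, where $d\ge1$, then $\mathbb E\max_{t\in T}\langle\gamma,t\rangle\le c_0\sqrt{dk}$ for an absolute constant $c_0$.
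\item (Urysohn; see \cite[Ch.~1]{pis}) For every compact convex $Q\subseteq\R^k$,
$$\left(\frac{\vol Q}{\vol B^k}\right)^{1/k}\le\frac{\mathbb E\max_{y\in Q}\langle\gamma,y\rangle}{\mathbb E\|\gamma\|_2}.$$
\end{itemize}

\begin{lemma}\label{lem:shadow}
There is an absolute constant $c_1$ such that, if $\vcdim\cC\le d$ with $d\ge1$ and $|Y|=k\ge1$, then
$$\vol\pi_Y(\conv\cC)\le\bigl(c_1\sqrt{d/k}\,\bigr)^k.$$
\end{lemma}
\begin{proof}
The shadow is the convex hull of the restriction of $\cC$ to $Y$, which has VC dimension at most $d$. A linear functional has the same maximum on a set and on its convex hull. Combine the two inequalities above with $(\vol B^k)^{1/k}\le\sqrt{2\pi e/k}$ and $\mathbb E\|\gamma\|_2\ge\sqrt{k/2}$.
\end{proof}

\subsection{Boxes}

Let $\cF$ be a family of subsets of a finite set $V$. Let $K(\cF)$ be the complex of all subsets of its members. A \textbf{crown} in $\cF$ consists of points $v_1,v_2,v_3$ and members $F_1,F_2,F_3$ such that $v_i\in F_j$ iff $i\ne j$.

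Define a family $\Box\cF$ on the ground set $\{0,1\}^V$. Its members are the boxes
$$B(F,a)=\{u\in\{0,1\}^V:\ u=a\text{ outside }F\},\qquad F\in\cF,\quad a\in\{0,1\}^V.$$

\begin{lemma}\label{lem:box}
\begin{enumerate}
\item If $\cF$ has no crown, then $\Box\cF$ has no crown.
\item If $j\geq0$ and $\rH_j(K(\cF))\ne0$, then $\rH_{j+1}(K(\Box\cF))\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose the points $u_i$ and the boxes $B_i=B(F_i,a_i)$ form a crown. Since $u_i\notin B_i$, there is $v_i\notin F_i$ with $u_i(v_i)\ne a_i(v_i)$. The other two points lie in $B_i$, so both differ from $u_i$ at $v_i$.

For $j\ne i$, the box $B_j$ contains $u_i$ and one of those two points. Hence $v_i\in F_j$. So the $v_i$ and $F_i$ form a crown in $\cF$.

(2) Let $Z\subseteq[0,1]^V$ be the union of the solid faces spanned by the boxes. These faces cover $Z$, and the simplices on the boxes cover $K(\Box\cF)$. The two covers have the same nerve, and all their nonempty intersections are contractible. So $Z\simeq K(\Box\cF)$.

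For the cellular chains of $[0,1]$, take the basis consisting of the vertex $[0]$, the difference $\delta=[1]-[0]$, and the edge $\iota$, with $\partial\iota=\delta$. The chains of $Z$ are spanned by the tensor products of these elements in which the positions of $\iota$ form a face of $K(\cF)$.

The boundary map preserves the set of positions of $[0]$. So the tensors with no factor $[0]$ span a direct summand. That summand is the augmented chain complex of $K(\cF)$, shifted up by one degree.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Cohen--Macaulay Completions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Q=\conv\cC$. Let $k$ be the least integer with $k^{3/2}>e\,c_1\,n\sqrt d$. If $k>n$, take $\cD=\thr\R^n$, the class of all functions. So assume $k\le n$.

Choose $b$ uniformly at random from $(-1,1)^n$. For a fixed set $Y$ of size $k$, the point $\pi_Y(b)$ is uniform on a cube of volume $2^k$. By Lemma~\ref{lem:shadow},
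$$\Pr\bigl[\pi_Y(b)\in\pi_Y(Q)\text{ for some }|Y|=k\bigr]
\le\binom nk\left(\frac{c_1}{2}\sqrt{\frac dk}\right)^{k}
\le\left(\frac{e\,c_1\,n\sqrt d}{2\,k^{3/2}}\right)^{k}<1.$$
Fix $b$ outside this event. The shadows $\pi_Y(Q)$ are compact, and there are finitely many of them. So for small enough $\varepsilon>0$, the open convex set
$$U=Q-b+(-\varepsilon,\varepsilon)^n$$
satisfies $0\notin\pi_Y(U)$ for all $Y$ of size $k$. The same then holds for all larger $Y$.

Let $\cD=\thr U$. For $f\in\cC$, the point $f-b$ lies in $U$. Its sign pattern is $f$, because $|b_x|<1$ for all $x$. So $\cC\subseteq\cD$. By Lemma~\ref{lem:convex}, $\cD$ is Cohen--Macaulay, and
$$\hdim\cD=\vcdim\cD\le k-1\le(e\,c_1)^{2/3}d^{1/3}n^{2/3}.\qedhere$$
\end{proof}

\begin{remk}
The exponent $2/3$ is not an artifact of the union bound. Let $n$ be a power of $2$, and let $\cC$ consist of the parity functions and their negations. Then $Q$ is the unit ball of the Fourier $\ell_1$ norm.

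Take any $b\in[-\frac12,\frac12]^n$ and put $k=\lfloor(n/8)^{2/3}\rfloor$. After sorting the coordinates of $b$, we find a set $Y$ of $k$ inputs on which $b$ stays within $2k/n$ of a constant $t\in[-\frac12,\frac12]$. Let $r$ equal $b-t$ on $Y$ and $0$ elsewhere. By Cauchy--Schwarz and Parseval,
$$\|\hat r\|_1\le\|r\|_2\le 2k^{3/2}/n\le\tfrac14.$$
So $t+r$ is an interior point of $Q$ that agrees with $b$ on $Y$. Hence rounding at $b$ shatters $Y$.
\end{remk}

\subsection{Dimension Theory}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
The lower bound is Yang's; note that $d\ge1$ covers the case $\eta=2$. Proposition~\ref{prop:query} and Lemma~\ref{lem:learn}(1) give the next two inequalities. The last is the Sauer--Shelah bound $|\cC|\le(en/d)^d$.

Every total function outside $\cC$ contains an extenture. So Lemma~\ref{lem:learn}(2) applies with $k=\eta$, and it gives $\hdim\cC<\eta^\ell$.
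\end{proof}

The product $\eta d$ is necessary. Take the Cartesian union of $r$ copies of the delta functions on $m\ge3$ inputs. It has $d=r$ and $\eta=m$, and by \cite[\S2.5]{yang} it has $\hdim=r(m-1)$.

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Let $\cF_0=\{\{0\},\{1\}\}$ and $\cF_{t+1}=\Box\cF_t$. By Lemma~\ref{lem:box}, $\cF_t$ has no crown and $\rH_t(K(\cF_t))\ne0$.

Let $\cC$ consist of the intersections of nonempty subfamilies of $\cF_t$, each viewed as the function that is positive on that set. The subcomplex of $\Ss_\cC$ induced on the positive labels is $K(\cF_t)$. So $\hdim\cC\ge t+1$.

Call a set $A$ \emph{irredundant} if, for each $a\in A$, some member of $\cF_t$ contains $A\setminus a$ and omits $a$. Since there is no crown, irredundant sets have at most two points. Every shattered set is irredundant, so $\vcdim\cC\le2$.

Now let $p$ be an extenture, and let $A$ be the set of its positive inputs. If no member of $\cF_t$ contains $A$, then by minimality $p$ has no negative inputs and $A$ is irredundant.

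Otherwise, let $\overline A$ be the intersection of the members that contain $A$. Since $p$ is unrealizable, $\overline A$ contains a negative input $z$ of $p$. By minimality, $z$ is the only negative input, and $z\notin\overline{A\setminus a}$ for each $a\in A$. It follows that $a\notin\overline{A\setminus a}$, so again $A$ is irredundant. In both cases $|p|\le3$.
\end{proof}

\subsection{Local Completions}

For the lower bound in Theorem~\ref{thm:local} we need one topological fact. Negating all labels sends $\Ss_\cC$ to a complex $-\Ss_\cC$, and it acts freely on $\Ss_\cC\cap-\Ss_\cC$.

\begin{lemma}\label{lem:bu}
Work in characteristic $2$, and let $t\ge1$. If there is an antipodal continuous map $S^t\to\Ss_\cC\cap-\Ss_\cC$, then every completion $\cD$ of $\cC$ has $\hdim\cD\ge(t+1)/2$.
\end{lemma}
\begin{proof}
Put $k=\hdim\cD$ and $X=\Ss_\cD\cap-\Ss_\cD$. Since $X$ is nonempty, $|\cD|\ge2$ and so $k\ge1$. Kalai and Meshulam \cite{km} proved that $\lambda(K\cap K')\le\lambda(K)+\lambda(K')$ for complexes on a common vertex set. Hence $H^j(X)=0$ for $j\ge2k$.

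Let $\bar X$ be the quotient of $X$ by negation, and let $w\in H^1(\bar X)$ be the class of the double cover. By the Gysin sequence, multiplication by $w$ is injective on $H^j(\bar X)$ for $j\ge2k$. Since $\bar X$ has finite dimension, these groups vanish.

The given map pulls $w^t$ back to the nonzero class in $H^t(\R\mathrm P^t)$. So $t\le2k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The classes $\cC$ and $\widehat\cC$ realize the same partial functions of size at most $\ell+1$. A branch of a tree of depth $\ell+1$ involves at most $\ell+1$ inputs. So does a set of size $\vcdim\cC+1$. Hence neither dimension increases.

By definition, a total function outside $\widehat\cC$ has an unrealizable restriction of size at most $\ell+1$. Lemma~\ref{lem:learn}(2) and Proposition~\ref{prop:query} give the upper bound.

For the lower bound, put $m=2^\ell$. Take one input $x_I$ for each proper subset $I\subset[m]$ that contains a fixed element $i_0$. For $i\in[m]$, define $f_i$ by $f_i(x_I)=1$ iff $i\in I$. The class $\cC=\{f_i: i\in[m]\}$ has $\ldim\cC\le\log_2m=\ell$.

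The chains of nonempty proper subsets of $[m]$ triangulate $S^{m-2}$, and complementation acts as the antipodal map. Send $I$ to $(x_I,1)$ if $i_0\in I$, and to $(x_{[m]\setminus I},-1)$ otherwise. The function $f_i$ satisfies the image of $I$ exactly when $i\in I$. So the image of a chain is realized by any $f_i$ with $i$ in its smallest set.

This map is therefore simplicial, and it turns complementation into negation. Its image lies in $\Ss_\cC\cap-\Ss_\cC$. By Lemma~\ref{lem:bu}, every completion has $\hdim\ge(m-1)/2$. Since $\hdim$ is an integer, it is at least $2^{\ell-1}$.
\end{proof}

\subsection{Separation of Classes}

Completions also limit what holes can prove. The \textbf{sign rank} of $\cC$ is the least dimension $r$ of a linear space $L\subseteq\R^n$ whose nowhere-zero vectors realize all sign patterns in $\cC$.

The suboplex of $\thr L$ is the nerve of a family of open halfspaces in $L$. Open subsets of $\R^r$ have no reduced homology in degree $r$ or above, so $\hdim\thr L\le r$. One can therefore try to bound sign rank from below by showing that all completions have large holes.

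\begin{cor}
This method cannot prove a lower bound above $c\,d^{1/3}n^{2/3}$. For a class represented by unit vectors with margin $\theta$, it cannot prove a lower bound above $(\theta^{-2}+1)^{\theta^{-2}}$.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{thm:main}. For the second, the perceptron mistake bound gives $\ldim\le\theta^{-2}$, and Theorem~\ref{thm:local} applies.
\end{proof}

In particular, the homological dimension of completions cannot show that total classes of constant margin have unbounded sign rank.

\section{Discussion}\label{sec:disc}

\subsection{The Embedding Problem}

Floyd and Warmuth \cite{fw} asked whether every class embeds in a maximum class of VC dimension $O(d)$. Chase, Chornomaz, Hanneke, Moran and Yehudayoff \cite{cchmy} showed that even ample completions can require dimension exponential in $d$. Completions of dimension $O(d)$ are known for special families, such as intersection-closed classes \cite{rr}.

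For general classes, the upper bounds we know of pass through sign rank \cite{bl}. A class of $n$ functions on $n$ inputs with $d\ge2$ has sign rank $O(n^{1-1/d})$ \cite{amy}. That exponent tends to $1$ as $d$ grows, and a random class of $n$ functions has $d\le\log_2n$ and sign rank $\Omega(n)$ \cite{afr}.

Theorem~\ref{thm:main} has an exponent independent of $d$. To our knowledge it is the first $o(n)$ bound valid for all classes with $d=o(n)$. The link between convex sets and ample classes is Lawrence's \cite{law}. The new step is to round at a random point and control the result by volume.

\subsection{Query Learning}

The parameter $\eta$ is known in learning theory as the strong consistency dimension \cite{bcgs}, and it is closely related to the dual Helly number. Its role in proper learning is classical \cite{hprw}. A bound on $q$ that is polynomial in $\eta$ and $\ell$ is given in \cite{hlm}, and by Proposition~\ref{prop:query} it also bounds $\hdim$.

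Chase and Freitag \cite{cf} studied extensions that preserve Littlestone dimension, and they proved the bound in Lemma~\ref{lem:learn}(2). What Theorems~\ref{thm:local} and~\ref{thm:dim} add is the passage from queries to homology. The vertex-removal inequality used for that passage is standard.

\subsection{Topological Constructions}

The sphere in the proof of Theorem~\ref{thm:local} comes from \cite{ccmy}, and antipodal spheres in suboplexes are studied systematically in \cite{cmw}. The homological dimension of intersection-closed classes was studied in \cite{ceyz}.

The space $Z$ in Lemma~\ref{lem:box} is a real moment-angle complex. Iterating it follows Osajda's thickening construction \cite{osa}. The family $\cF_2$ is a torus of the kind used by Pohoata, Yang and Zhang \cite{pyz}. The argument for Theorem~\ref{thm:box} is short enough that it may have been noticed before, and we claim no priority for it.

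\section{Future Work}\label{sec:future}

\paragraph{How small can a completion be?}
We have not found the right order in Theorem~\ref{thm:main}. For classes of polynomial size, our upper bound is $n^{2/3+o(1)}$. In characteristic $2$, Lemma~\ref{lem:bu} applied to the product classes of \cite{cmw} gives a lower bound of only $\Omega(\log^2n/\log\log n)$. Antipodal spheres cannot close this gap, because their dimension is $O(d\log^2n)$ \cite{fhmnv}. Our completion may also add far more functions than $\cC$ contains.

\paragraph{How much of the logarithm is needed?}
For fixed $d$ and $\eta$, Theorem~\ref{thm:dim} gives $\hdim=O(\log n)$. The classes of Theorem~\ref{thm:box} reach only about $\log^*n$.

\paragraph{Can the local completion be made Cohen--Macaulay?}
We do not know whether every class of Littlestone dimension $\ell$ has a Cohen--Macaulay completion whose dimension depends only on $\ell$.

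\end{document}
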